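\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}
\title{Lower bounds of order $\log n$ for the largest prime factor of $n^2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasten proved that the largest prime factor of $n^2+1$ is $\gg(\log_2 n)^2/\log_4 n$. The $abc$ inequality, whose proof has just been announced, raises this to $(2-o(1))\log n$. Applying $abc$ to pairs of integers, we obtain the bound $2.28\log n$ for all $n\le x$ with only $O(\log_2 x)$ exceptions. We also show that the prime factors above this threshold have product at least a fixed power of $n$. Without using $abc$, we prove the bound $(\log n)^{1-o(1)}$ for every $n$ in almost all dyadic intervals, and we do the same for every polynomial with two distinct roots.
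\end{abstract}

\maketitle

\section{Introduction}

The question of how small the prime factors of $n^2+1$ can be goes back to St\"ormer \cite{Stormer}. Let $P(m)$ be the largest prime factor of $m$, let $\rad(m)$ be the product of its distinct prime factors, and let $\log_k$ be the $k$-th iterate of the logarithm. Put $P_n=P(n^2+1)$ and $R_n=\rad(n^2+1)$. The bound $P_n\gg\log_2 n$ is due to Mahler \cite{Mahler} and Chowla \cite{Chowla}. By combining linear forms in logarithms with Shimura curves, Pasten \cite{Pasten1} nearly squared it, and in \cite{Pasten2} he proved
\begin{equation}\label{EqnPasten}
(\log_2 n)^2\ll \log(R_n)\log_2(P_n),\qquad\mbox{whence}\qquad P_n\gg\frac{(\log_2 n)^2}{\log_4 n}.
\end{equation}

Since then, a proof of the $abc$ conjecture has been announced. It is attributed to OpenAI in \cite{Thue}, and an effective statement is quoted in \cite[Theorem 3.1]{Ten}; see also Zhou's announcement \cite{Zhou}. We need only the following form: for each $\delta>0$, all coprime positive integers $a,b,c$ with $a+b=c$ satisfy
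\begin{equation}\label{EqnABC}
\rad(abc)\gg_\delta c^{1-\delta}.
\end{equation}
We have not checked the announced proofs, so we list \eqref{EqnABC} as a hypothesis wherever it is used.

The effect of \eqref{EqnABC} on polynomial values is well known \cite{Granville}. The triple $(1,n^2,n^2+1)$ gives $\log R_n\ge(1-o(1))\log n$. The odd prime factors of $n^2+1$ are $1$ modulo $4$, and
\begin{equation}\label{EqnPNT}
\sum_{p\le y,\ p\equiv 1\ (4)}\log p=\left(\tfrac12+o(1)\right)y .
\end{equation}
It follows that
\begin{equation}\label{EqnDirect}
P_n\ge(2-o(1))\log n .
\end{equation}
If the announcement is correct, then \eqref{EqnDirect} supersedes \eqref{EqnPasten} and is the bound to beat.

Our main result passes it, apart from a very sparse set of $n$. Like \eqref{EqnPasten}, it involves both the radical and the size of the primes. For $\lambda>0$, let $R_n(\lambda)$ be the product of the distinct primes $p>\lambda\log n$ dividing $n^2+1$.

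\begin{theorem}\label{ThmMain}
Assume \eqref{EqnABC}, and fix $\lambda>0$ and $\epsilon>0$. For all sufficiently large $x$, the inequality
\begin{equation}\label{EqnMain}
\log R_n(\lambda)\ge\left(\frac{1144-501\lambda}{2704}-\epsilon\right)\log n
\end{equation}
fails for fewer than $1/\epsilon$ integers $n$ in the range $x\le n\le x^{1+\epsilon}$.
\end{theorem}

The direct use of \eqref{EqnABC} gives the coefficient $1-\lambda/2$, which says nothing once $\lambda\ge2$. The fraction in \eqref{EqnMain} stays positive up to $\lambda=1144/501=2.283\ldots$.

\begin{corollary}\label{CoroP}
Assume \eqref{EqnABC}. All but $O(\log_2 x)$ of the integers $n\le x$ satisfy
$$
P_n>2.28\log n .
$$
More precisely, outside such an exceptional set we have
$$
\#\{p\mid n^2+1 : p>2.28\log n\}\ge 10^{-4}\,\frac{\log n}{\log P_n}.
$$
\end{corollary}

To see this, take $\lambda=2.28$ and $\epsilon=1/2000$, so that the coefficient in \eqref{EqnMain} exceeds $10^{-4}$. The interval $[2,x]$ is covered by $O(\log_2x)$ ranges $[t,t^{1+\epsilon}]$, and each prime factor of $R_n(\lambda)$ contributes at most $\log P_n$ to $\log R_n(\lambda)$. For comparison, St\"ormer's method bounds the number of $n\le x$ with $P_n\le2.28\log n$ only by $\exp(O(\log x/\log_2x))$.

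Our second result is unconditional. It concerns the dyadic intervals $I_k=[2^k,2^{k+1})$ for $k\ge0$.

\begin{theorem}\label{ThmScales}
Let $S$ be a set of $s\ge1$ primes and let $K\ge2$ be an integer.
\begin{itemize}
\item[(a)] Let $N$ be the number of $k<K$ such that, for some $n\in I_k$, all odd prime factors of $n^2+1$ lie in $S$. As $K$ grows we have, uniformly in $S$,
$$
N\log 2\le(1+o(1))\,s\log K .
$$
\item[(b)] Let $f\in\Z[t]$ be non-zero with at least two distinct complex roots. There are $O_f(s\log K)$ indices $k<K$ such that, for some $n\in I_k$, all prime factors of $f(n)$ lie in $S$.
\end{itemize}
\end{theorem}

These bounds do not depend on the size of the primes in $S$, and we do not know how to derive them from \eqref{EqnABC}. They already show that for fixed $A>0$, every $n<2^K$ outside $O((\log K)^{A+1})$ of the $K$ dyadic intervals satisfies $P_n>(\log_2n)^A$. Larger sets $S$ give the following.

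\begin{corollary}\label{CoroScales}
The following statements hold unconditionally.
\begin{itemize}
\item[(a)] For $\lambda>0$, the set of $k$ such that some $n\in I_k$ has $P_n\le\lambda\log n$ has upper density at most $\lambda/2$. In particular,
$$
\limsup_{k\to\infty}\ \min_{n\in I_k}\frac{P_n}{\log n}\ge2 .
$$
\item[(b)] Let $f$ be as in Theorem \ref{ThmScales}, and let $\psi(n)\to\infty$. For all $k$ outside a set of density zero, every $n\in I_k$ satisfies
$$
P(f(n))>\frac{\log n}{\psi(n)} .
$$
\end{itemize}
\end{corollary}

For (a), let $S$ consist of the primes $p\equiv1\pmod4$ up to $\lambda K\log2$. Then $s\log K\sim(\lambda/2)K\log2$, so $N\le(\lambda/2+o(1))K$. For (b), use all primes up to the same bound. The set of $k$ for which some $n\in I_k$ has $P(f(n))\le\lambda\log n$ then has upper density $O_f(\lambda)$, and $\lambda$ is arbitrary.

Thus the constant in \eqref{EqnDirect} is approached on infinitely many whole dyadic intervals without $abc$. Part (b) also covers polynomials to which the modular method of \cite{Pasten1,CuevasPasten} does not apply. For general $f$, the bound of Gy\H ory and Yu \cite{GyoryYu}, valid for all large $n$, is of order $(\log_2n)(\log_3n)/\log_4n$.

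Our results fall short of what one would like in two ways. Both theorems allow exceptions, and we have not improved \eqref{EqnPasten} unconditionally, or \eqref{EqnDirect} under $abc$, for \emph{every} large $n$. Also, counting heuristics suggest that $P_n\ge(\log n)^{2-o(1)}$, which is far beyond our methods.

The proofs compare several values of $n$ with one another. For Theorem \ref{ThmMain}, we use \eqref{EqnABC} to show that the exponent vectors of the Gaussian integers $n+i$ form a code of large minimum distance. We then apply Plotkin's averaging argument \cite{Plotkin}. Cilleruelo and C\'ordoba \cite{CC} used an averaging of this kind over Gaussian factorizations to count lattice points on short arcs. Theorem \ref{ThmScales} applies the box principle to relations among the numbers $\arctan(1/n)$, the subject of St\"ormer's work on Machin-type formulas.

\section{Proofs}

For each prime $p\equiv1\pmod4$, fix a Gaussian prime $\gamma_p$ of norm $p$. For non-zero $z\in\Z[i]$ put
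$$
\nu_p(z)=v_{\gamma_p}(z)-v_{\bar\gamma_p}(z).
$$
This function is additive on products, changes sign under conjugation, and vanishes on rational integers. If $u,v\in\Z$ are coprime, then $\gamma_p$ and $\bar\gamma_p$ cannot both divide $u+iv$, so
\begin{equation}\label{EqnVal}
|\nu_p(u+iv)|=v_p(u^2+v^2).
\end{equation}
Moreover, no prime $p\equiv3\pmod4$ divides $u^2+v^2$.

Write $e_p(n)=\nu_p(n+i)$ for $p\equiv1\pmod4$, and $e_p(n)=0$ for all other primes. For positive integers $m,n$ define
$$
d(m,n)=\sum_{p\,:\,e_p(m)\ne e_p(n)}\log p .
$$

\begin{lemma}\label{LemmaDistance}
Assume \eqref{EqnABC} and let $0<\delta<1$. For all integers $1\le m<n$ we have
$$
d(m,n)\ge\log m-4\delta\log n-O_\delta(1).
$$
\end{lemma}

\begin{proof}
Let $g=\gcd(mn+1,n-m)$ and write
$$
(m+i)(n-i)=(mn+1)+i(n-m)=g(u+iv).
$$
Then $u,v$ are coprime positive integers with $u/v=(mn+1)/(n-m)>m$, and
$$
w:=u^2+v^2\le(m^2+1)(n^2+1)\le4n^4 .
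$$
For $p\equiv1\pmod4$ we have $\nu_p(u+iv)=e_p(m)-e_p(n)$. By \eqref{EqnVal}, an odd prime $p$ therefore divides $w$ exactly when $e_p(m)\ne e_p(n)$. Hence
$$
\log\rad(w)\le d(m,n)+\log2 .
$$
Now apply \eqref{EqnABC} to $u^2+v^2=w$:
$$
uv\,\rad(w)\gg_\delta w^{1-\delta}\ge u^2w^{-\delta}.
$$
This gives $\rad(w)\gg_\delta(u/v)w^{-\delta}\gg mn^{-4\delta}$, and the lemma follows.
\end{proof}

The next lemma says that integers of small average size must often coincide.

\begin{lemma}\label{LemmaCollision}
Let $b_1,\dots,b_M$ be integers and let $\mu=M^{-1}\sum_j|b_j|$. Then
$$
\frac1{M^2}\,\#\{(j,k):b_j\ne b_k\}\le\frac{501+52\mu}{676}.
$$
\end{lemma}

\begin{proof}
For $b\in\Z$, let $q(b)$ be the proportion of indices $j$ with $b_j=b$. The left side equals $1-\sum_bq(b)^2$. Put $r(b)=\max\{5-|b|,0\}/26$. Then
$$
\sum_br(b)^2=\frac{25+2(16+9+4+1)}{676}=\frac{85}{676}
\qquad\mbox{and}\qquad
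\sum_bq(b)r(b)\ge\frac{5-\mu}{26}.
$$
Since $q(b)^2\ge2q(b)r(b)-r(b)^2$, we obtain
$$
\sum_bq(b)^2\ge\frac{5-\mu}{13}-\frac{85}{676}=\frac{175-52\mu}{676}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Put $\kappa=(1144-501\lambda)/2704$. We may assume $\epsilon<\kappa$, since otherwise \eqref{EqnMain} always holds. Let
$$
M=\lceil1/\epsilon\rceil,\qquad H=\log x,\qquad H'=(1+\epsilon)H,\qquad y=\lambda H'.
$$
Suppose that \eqref{EqnMain} fails for distinct integers $n_1,\dots,n_M$ in $[x,x^{1+\epsilon}]$. We estimate
$$
D=\frac1{M^2}\sum_{j,k=1}^Md(n_j,n_k)
$$
in two ways. Below, $o(1)$ refers to $x\to\infty$ with $\lambda$ and $\epsilon$ fixed, uniformly in the $n_j$.

As $\delta$ is arbitrary in Lemma \ref{LemmaDistance}, each term with $j\ne k$ is at least $(1-o(1))H$. Since $1/M\le\epsilon$, we get
\begin{equation}\label{EqnLower}
D\ge(1-\epsilon-o(1))H .
\end{equation}

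For the upper bound, write $D=D_1+D_2$, where $D_1$ is the contribution of the primes $p\le y$. Apply Lemma \ref{LemmaCollision} to $e_p(n_1),\dots,e_p(n_M)$ for each $p\le y$ with $p\equiv1\pmod4$, multiply by $\log p$, and add. By \eqref{EqnVal} we have
$$
\sum_p|e_p(n_j)|\log p\le\log(n_j^2+1)\le2H'+1 .
$$
Together with \eqref{EqnPNT}, this gives
$$
D_1\le\frac{501}{676}\sum_{p\le y,\ p\equiv1\ (4)}\log p+\frac{52}{676}(2H'+1)
=\left(\frac{501\lambda+208}{1352}+o(1)\right)H' .
$$
A prime $p>y$ with $e_p(n_j)\ne e_p(n_k)$ divides $n_j^2+1$ or $n_k^2+1$. As $y\ge\lambda\log n_l$ for every $l$, it divides $R_{n_j}(\lambda)R_{n_k}(\lambda)$. Since \eqref{EqnMain} fails for every $n_l$, we get
$$
D_2\le2(\kappa-\epsilon)H'=\left(\frac{1144-501\lambda}{1352}-2\epsilon\right)H' .
$$
Ad ding the two estimates,
$$
D\le(1-2\epsilon+o(1))H'=(1-\epsilon-2\epsilon^2+o(1))H .
$$
This contradicts \eqref{EqnLower} for large $x$. So there are at most $M-1<1/\epsilon$ exceptions.
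\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmScales}(a)]
Take $K$ large, and put $g=\lfloor\sqrt{\log K}\rfloor\ge4$ and $L=2^{g-3}$. We may assume $N>g$, since otherwise the bound is clear. List the indices counted by $N$ as $k_0<k_1<\dots<k_{N-1}$, and let $m=\lfloor(N-1)/g\rfloor$. For $1\le j\le m$, choose $n_j\in I_{k_{jg}}$ such that all odd prime factors of $n_j^2+1$ lie in $S$. Then
$$
n_1\ge2^g\qquad\mbox{and}\qquad n_{j+1}>2^{g-1}n_j .
$$
Let $\theta_j=\arg(n_j+i)=\arctan(1/n_j)$. From $1/(2n_j)\le\theta_j\le1/n_j$ we obtain $\theta_1\le2^{-g}$ and $\theta_{j+1}<\theta_j/(2L)$. Consequently $(L-1)\sum_{l>j}\theta_l<\theta_j$ for each $j$. The $L^m$ sums
$$
c_1\theta_1+\dots+c_m\theta_m,\qquad c_j\in\{0,1,\dots,L-1\},
$$
are therefore distinct. They lie in $[0,2L\theta_1]\subseteq[0,1/4]$, so they remain distinct modulo $\pi/4$.

On the other hand, the units of $\Z[i]$ and the prime $1+i$ have arguments in $(\pi/4)\Z$. Factoring $n_j+i$ thus gives
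$$
\theta_j\equiv\sum_{p\in S,\ p\equiv1\ (4)}e_p(n_j)\arg\gamma_p\pmod{\pi/4}.
$$
Write $\mathbf e_j=(e_p(n_j))_{p\in S}\in\Z^s$. It follows that the $L^m$ vectors $\sum_jc_j\mathbf e_j$ are distinct.

By \eqref{EqnVal} and $n_j^2+1\le4^K$, each $\mathbf e_j$ has $\ell^1$-norm at most $K$. So all these vectors have $\ell^1$-norm at most $T=mLK$. The number of points of $\Z^s$ with this property is at most $2^s\binom{T+s}{s}\le(2e(1+T/s))^s$. Hence
\begin{equation}\label{EqnCount}
m\log L\le s\log\left(2e\left(1+\frac{mLK}{s}\right)\right).
\end{equation}
Since $m\le K$ and $2\le L\le K$, this first shows that $m/s\ll\log K$. Inserting that into the right side of \eqref{EqnCount} gives
$$
m\log L\le s\left(\log K+\log L+O(\log_2K)\right)=(1+o(1))\,s\log K .
$$
Finally, $N\le mg+g$, so
$$
N\log2\le\frac g{g-3}\,m\log L+g\log2\le(1+o(1))\,s\log K. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmScales}(b)]
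All constants may depend on $f$. Let $a$ be the leading coefficient of $f$, let $\alpha\ne\beta$ be two roots, and put $F=\Q(\alpha,\beta)\subseteq\C$ and $\xi_n=(n-\alpha)/(n-\beta)$. Choose $n_0$ so that for $n\ge n_0$ we have $f(n)\ne0$, all conjugates of $\xi_n$ have absolute value in $[1/2,2]$, and the principal logarithm satisfies
$$
\frac{|\alpha-\beta|}{2n}\le|\log\xi_n|\le\frac{2|\alpha-\beta|}{n}<1 .
$$

Let $N$ now denote the number of indices in (b). Discard the $O(1)$ intervals that contain an integer below $n_0$, and keep every fifth one of the rest. We obtain integers $n_0\le n_1<\dots<n_m<2^K$, where $N/5-O(1)\le m\le K$, such that $n_{j+1}>16n_j$ and all prime factors of $f(n_j)$ lie in $S$. Then
$$
|\log\xi_{n_{j+1}}|<\tfrac14|\log\xi_{n_j}| .
$$
Any non-trivial combination of these logarithms with coefficients in $\{-1,0,1\}$ is therefore non-zero and has absolute value less than $4/3<2\pi$. So the $2^m$ products
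$$
\xi=\prod_{j\in J}\xi_{n_j},\qquad J\subseteq\{1,\dots,m\},
$$
are distinct.

Let $\Sigma$ be the set of prime ideals of $F$ lying over $S$ or dividing $a$, so that $\#\Sigma\ll s$. Every root of $f$ is integral away from $a$, so each linear factor of $f(n_j)$ is a unit away from $af(n_j)$. Hence each $\xi_{n_j}$ is a unit outside $\Sigma$. Also, $a(n_j-\alpha)$ and $a(n_j-\beta)$ are non-zero algebraic integers of norm $\exp(O(K))$. Thus $|v_{\mathfrak p}(\xi_{n_j})|\ll K$ for every $\mathfrak p$.

To each product $\xi$ attach the integers
$$
v_{\mathfrak p}(\xi)\quad(\mathfrak p\in\Sigma)\qquad\mbox{and}\qquad
\lfloor\log|\sigma(\xi)|\rfloor\quad(\sigma:F\to\C).
$$
This is a list of $O(s)$ integers, each of size $O(K^2)$, so there are at most $\exp(O(s\log K))$ possible lists. If two products have the same list, their quotient is a unit of $F$ whose conjugates all have absolute value less than $e$. There are only $O(1)$ such units. Therefore $2^m\le\exp(O(s\log K))$, which gives $N\ll s\log K$.
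\end{proof}

\section{Acknowledgements}

This note was written by an AI model and was prompted by \cite{Pasten2}. Our knowledge of the proof of $abc$ attributed to OpenAI comes only from \cite{Thue,Ten}. Theorem \ref{ThmScales} and Corollary \ref{CoroScales} do not depend on it.

\begin{thebibliography}{99}

\bibitem{Chowla} S. Chowla, \emph{The greatest prime factor of $x^2+1$}. J. London Math. Soc. 10 (1935), 117--120.

\bibitem{CC} J. Cilleruelo, A. C\'ordoba, \emph{Trigonometric polynomials and lattice points}. Proc. Amer. Math. Soc. 115 (1992), 899--905.

\bibitem{CuevasPasten} J. Cuevas Barrientos, H. Pasten, \emph{On the greatest prime factor of polynomial values and subexponential Szpiro in families}. Preprint (2025) arXiv:2504.15971.

\bibitem{Granville} A. Granville, \emph{$ABC$ allows us to count squarefrees}. Internat. Math. Res. Notices 1998, no. 19, 991--1009.

\bibitem{GyoryYu} K. Gy\H ory, K. Yu, \emph{Bounds for the solutions of $S$-unit equations and decomposable form equations}. Acta Arith. 123 (2006), 9--41.

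\bibitem{Mahler} K. Mahler, \emph{\"Uber den gr\"ossten Primteiler der Polynome $x^2\mp1$}. Archiv Math. og Naturv. 41 (1933), 3--8.

\bibitem{Pasten1} H. Pasten, \emph{The largest prime factor of $n^2+1$ and improvements on subexponential $ABC$}. Invent. Math. 236 (2024), 373--385.

\bibitem{Pasten2} H. Pasten, \emph{An improvement on the largest prime factor of $n^2+1$}. Preprint (2026) arXiv:2609.01327.

\bibitem{Plotkin} M. Plotkin, \emph{Binary codes with specified minimum distance}. IRE Trans. Inform. Theory 6 (1960), 445--450.

\bibitem{Stormer} C. St\"ormer, \emph{Quelques th\'eor\`emes sur l'\'equation de Pell $x^2-Dy^2=\pm1$ et leurs applications}. Skrifter Videnskabsselskabet (Christiania), Mat.-Naturv. Kl. I (1897).

\bibitem{Zhou} Z.-P. Zhou, \emph{Explicit $abc$ inequalities via inter-universal Teichm\"uller theory}. Preprint, arXiv:2612.37637.

\bibitem{Thue} \emph{On the number of solutions of cubic and quartic Thue equations $F(x,y)=1$}. Preprint, arXiv:2612.41015.

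\bibitem{Ten} \emph{Ten existential witnesses for the integers in the rationals}. Preprint, arXiv:2612.50279.

\end{thebibliography}
\end{document}
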